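\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title[Verbal closedness: a short proof]{Rotations in acylindrically hyperbolic groups and a short proof of the theorem on verbal closedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the following theorem of Bogopolski.

\smallskip
{\bf Main Theorem:} Let $H$ be an acylindrically hyperbolic group whose only finite normal subgroup is trivial, and let $G$ contain $H$. Assume either that $G$ is finitely presented and $H$ is finitely generated, or that $G$ is finitely generated over $H$ and $H$ is equationally noetherian. Then $H$ is verbally closed in $G$ exactly when it is a retract of $G$.

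\smallskip
We also recover his stronger statement that, in any overgroup, verbal closedness of $H$ implies algebraic closedness. From the theory of acylindrically hyperbolic groups the proof takes only the existence of a hyperbolically embedded infinite cyclic subgroup. A parity argument for one quasi-morphism isolates a conjugacy class, and test words for tuples in this class are then written down explicitly.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The study of subgroups that are closed under solving equations goes back to Neumann~\cite{Neumann} and Scott~\cite{Scott}. Myasnikov and Roman'kov~\cite{MR} asked how much follows if one considers only single equations $W(x_1,\dots,x_l)=h$ with no constants on the left. They called the resulting property verbal closedness and showed that verbally closed subgroups of free groups of finite rank are retracts. Their tool was the test words of Lee~\cite{Lee}, which refine those of Ivanov~\cite{Ivanov}. Klyachko, Mazhuga and Miroshnichenko~\cite{KM,KMM,Mazhuga} then treated free groups, virtually free groups and free products as subgroups of general groups.

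Acylindrically hyperbolic groups, defined by Osin~\cite{Osin}, form a much wider class. Non-elementary hyperbolic and relatively hyperbolic groups belong to it, as do most mapping class groups and ${\rm Out}(F_n)$ for $n\geqslant 2$. Bogopolski~\cite{Bog1,Bog2} extended the theorem of Myasnikov and Roman'kov to this class and thereby solved their Problem~5.2 on hyperbolic groups.

His proof is the only one we know in this generality. It rests on a description of all solutions of $x^ny^m=a^nb^m$ for non-commensurable elements $a,b$. That description needs a periodicity theorem, uniform divergence estimates for loxodromic and elliptic elements, several changes of generating set, the extension theorem for quasi-morphisms, and an analysis of components in geodesic polygons. To iterate it, one must also produce many pairwise non-commensurable elements with cyclic elementary closures.

In this paper we prove the same theorem without these ingredients. We work in one graph and with one conjugacy class, and every variable but one enters the test equation only as a conjugator. We neither use nor reprove the description of the solutions of $x^ny^m=a^nb^m$.

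\section{Main results}

\subsection{Closed subgroups and retracts}

An {\it equation over} a group $H$ has the form $\sigma=1$, where $\sigma$ is a word in finitely many variables and elements of $H$.

\begin{defn}[see~\cite{MR}]
Let $H\leqslant G$.
\begin{enumerate}
\item[(a)] $H$ is {\it algebraically closed} in $G$ if each finite system of equations over $H$ that is solvable in $G$ is solvable in $H$.
\item[(b)] $H$ is {\it verbally closed} in $G$ if the same holds for each single equation $W(x_1,\dots,x_l)=h$, where $W$ lies in the free group $F(x_1,\dots,x_l)$ and $h\in H$.
\item[(c)] $H$ is a {\it retract} of $G$ if some homomorphism $G\to H$ is the identity on~$H$.
\end{enumerate}
\end{defn}

Clearly (c)$\Rightarrow$(a)$\Rightarrow$(b). The group $H$ is {\it equationally noetherian} if each system of equations over $H$ in finitely many variables has the same solutions in $H$ as one of its finite subsystems. The group $G$ is {\it finitely generated over} $H$ if it is generated by $H$ and a finite set.

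\begin{thm}[{\cite[Theorems 2.2 and 2.4]{Bog1}}]\label{main}
Let $H$ be an acylindrically hyperbolic group whose only finite normal subgroup is trivial, and let $H\leqslant G$. Assume one of the following:
\begin{enumerate}
\item[(1)] $G$ is finitely presented and $H$ is finitely generated;
\item[(2)] $G$ is finitely generated over $H$ and $H$ is equationally noetherian.
\end{enumerate}
Then $H$ is verbally closed in $G$ if and only if it is a retract of $G$.
\end{thm}

We deduce it from a statement with no finiteness assumptions.

\begin{thm}[{\cite[Theorem C]{Bog2}}]\label{algclosed}
Let $H$ be an acylindrically hyperbolic group whose only finite normal subgroup is trivial. If $H$ is verbally closed in a group $G$, then it is algebraically closed in $G$.
\end{thm}

\begin{cor}[{\cite{Bog1}; Problem 5.2 in~\cite{MR}}]\label{hyp}
Let $H$ be a verbally closed subgroup of a hyperbolic group $G$. If the only finite normal subgroup of $H$ is trivial, then $H$ is a retract of $G$.
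\end{cor}

All three statements are proved in Section~\ref{sec:closed}.

\subsection{Test words for one conjugacy class}

The group $H$ acts on a coned-off Cayley graph, in which angles at the cone vertices are integers and are exactly additive (Section~\ref{sec:angles}). We fix an element $c$ that rotates about a cone vertex by a large odd angle $M$. Let $\C$ be its conjugacy class. Our aim is Proposition~\ref{test}:

\smallskip
{\it If $e_1,\dots,e_k\in\C$ and $e_1\neq e_2$, then there is a word $W$ such that every solution of $W(y_1,\dots,y_k)=W(e_1,\dots,e_k)$ in pairwise conjugate elements of $H$ is simultaneously conjugate to $(e_1,\dots,e_k)$.}
\smallskip

There are two steps. In Section~\ref{sec:qm} we round angles to even integers and obtain a homogeneous quasi-morphism whose values are even or small, except on rotations. Since $M$ is odd and large, only elements of $\C$ have a value near $M$. This forces all $y_i$ into $\C$. In Section~\ref{sec:rot} we show how two elements of $\C$ can encode three, and induction on $k$ gives $W$.

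\subsection{Sources of the ideas}

The reduction to a test word is due to Myasnikov and Roman'kov~\cite{MR}. From Bogopolski we take the use of nested products of two large powers and of quasi-morphisms to control their factors~\cite{Bog1}, and the device of recording a constant by the way it conjugates two fixed elements~\cite{Bog2}.

Coned-off graphs were introduced by Farb~\cite{Farb}; for angles in them see Dahmani~\cite{Dahmani}. Section~\ref{sec:angles} is a version with signs of the separating cosets of Hull and Osin~\cite[Section 3]{HO} and of the exact Behrstock inequality and local-to-global principle of Bestvina, Bromberg, Fujiwara and Sisto~\cite[Sections 2 and 5]{BBFS}. Our quasi-morphism is a variant of the one in~\cite{HO}, and Lemma~\ref{defect} parallels \cite[Lemma 3.9]{HO}. Quasi-morphisms that separate conjugacy classes were constructed by Calegari and Fujiwara~\cite{CF}. We prove everything we need from these sources. The parity argument and the encoding of three rotations by two are, as far as we know, new.

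\section{Acylindrically hyperbolic groups}

\subsection{Definitions and the one quoted theorem}

An isometric action of $H$ on a metric space is {\it acylindrical} if for each $\varepsilon$ there are $R$ and $K$ such that at most $K$ elements of $H$ move both of two given points by at most $\varepsilon$, whenever these points are at least $R$ apart. The group $H$ is {\it acylindrically hyperbolic} if it is not virtually cyclic and acts acylindrically, with unbounded orbits, on a hyperbolic geodesic space~\cite[Theorem 1.1 and Definition 1.3]{Osin}.

\begin{defn}[{\cite[Definition 4.25]{DGO}}]
A subgroup $A\leqslant H$ is {\it hyperbolically embedded} if there is a symmetric subset $X\subseteq H$ with the following properties.
\begin{enumerate}
\item[(a)] $X\cup A$ generates $H$, and the Cayley graph of $H$ over the alphabet $X\sqcup A$ is hyperbolic.
\item[(b)] For each $r$, only finitely many elements of $A$ can be reached from $1$ by a path of length at most $r$ in this graph that uses no $A$-labelled edge with endpoints in $A$.
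\end{enumerate}
\end{defn}

\begin{thm}[{\cite[Theorem 1.2]{Osin} and \cite[Theorem 2.24]{DGO}}]\label{quoted}
An acylindrically hyperbolic group $H$ has a unique maximal finite normal subgroup $K(H)$, and it has a hyperbolically embedded subgroup isomorphic to $\Z\times K(H)$.
\end{thm}

From now until the end of Section~\ref{sec:test}, $H$ is acylindrically hyperbolic and $K(H)=1$. We fix a hyperbolically embedded infinite cyclic subgroup $A=\langle a\rangle$ and a corresponding set $X$. Note that $A\neq H$.

\subsection{The coned-off graph}

Let $\Gamma$ be the graph with vertex set $H\sqcup H/A$ in which each $g\in H$ is joined to $gA$ and to $gx$ for all $x\in X$. The cosets are called {\it cone vertices}. The group $H$ acts on $\Gamma$ from the left, and $d$ denotes the graph metric.

The graph $\Gamma$ is quasi-isometric to the Cayley graph in (a). Hence there is an integer $\delta\geqslant 1$ such that, in any geodesic triangle, each vertex of one side is within $\delta$ of a vertex of another side. A passage through a cone vertex $gA$ can be replaced by an $A$-labelled edge with endpoints in $gA$, so (b) gives:

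\begin{enumerate}
\item[(F)] For each $r$ there are only finitely many $k\in\Z$ such that $1$ and $a^k$ are joined in $\Gamma$ by a path of length at most $r$ that misses the cone vertex~$A$.
\end{enumerate}

The neighbours of a cone vertex $v$ are the elements of the coset $v$. For two of them, $u$ and $u'=ua^k$, we write $u'-u=k$. This difference is $H$-invariant, and it orders the neighbours of $v$ like $\Z$.

\section{Angles and chains}\label{sec:angles}

\begin{lem}\label{bgi}
There is an integer $\theta\geqslant 1$ with the following property. Suppose that a geodesic $[p,p']$ misses a cone vertex $v$. If $u$ and $u'$ are the neighbours of $v$ on geodesics $[v,p]$ and $[v,p']$, then $|u'-u|\leqslant\theta$.
\end{lem}

\begin{proof}
By (F) and invariance, it suffices to join $u$ to $u'$ by a path of length at most $8\delta+2$ that misses $v$.

Let $s$ be the vertex of $[v,p]$ at distance $\delta+1$ from $v$, or $s=p$ if there is none. A path of length at most $\delta$ missing $v$ leads from $s$ to a vertex $s_1$ of $[v,p']\cup[p,p']$. So $u$ is joined to $s_1$ by a path of length at most $2\delta$ missing $v$, and $d(v,s_1)\leqslant 2\delta+1$. Obtain $s_1'\in[v,p]\cup[p,p']$ from $u'$ in the same way.

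If $s_1\in[v,p']$, continue from $s_1$ along $[v,p']$ to $u'$. The case $s_1'\in[v,p]$ is symmetric. Otherwise join $s_1$ to $s_1'$ along $[p,p']$, which takes at most $4\delta+2$ edges.
\end{proof}

Let $v$ be a cone vertex and $p\neq v$ any vertex. By Lemma~\ref{bgi} with $p'=p$, only finitely many neighbours of $v$ lie on geodesics from $v$ to $p$. Let $\pi_v(p)$ be the least of them. For $p,p'\neq v$ define the {\it angle}
$$
\angle_v(p,p')=\pi_v(p')-\pi_v(p)\in\Z,
$$
and call it {\it large} if its absolute value exceeds $\theta$. Angles have the following properties.

\begin{enumerate}
\item[(A1)] They are $H$-invariant, and $\angle_v(p,p')+\angle_v(p',p'')=\angle_v(p,p'')$.
\item[(A2)] If $v=gA$, then $\angle_v(p,ga^kg^{-1}p)=k$. So a nontrivial element that fixes a cone vertex fixes no other vertex.
\item[(A3)] If $\angle_v(p,p')$ is large, then $v$ lies on every geodesic from $p$ to $p'$.
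\item[(A4)] If a vertex $w\neq v$ lies on every geodesic from $v$ to $p$, then $\pi_v(p)=\pi_v(w)$.
\end{enumerate}

Indeed, (A1) and (A2) follow from the equivariance of $\pi$, and (A3) follows from Lemma~\ref{bgi}. In (A4), the geodesics from $v$ to $p$ and those from $v$ to $w$ have the same set of first edges.

\begin{defn}
The {\it itinerary} $I(p,p')$ is the list of all cone vertices $v\neq p,p'$ for which $\angle_v(p,p')$ is large, in order of distance from $p$. The entry $v$ carries the {\it label} $\angle_v(p,p')$.

A {\it chain} is a sequence of vertices $p_0,\dots,p_l$ in which consecutive terms differ and, for $0<i<l$, the vertex $p_i$ is a cone vertex and $\angle_{p_i}(p_{i-1},p_{i+1})$ is large.
\end{defn}

By (A3), itineraries are finite and $I(p,p)$ is empty. The list $I(p',p)$ is obtained from $I(p,p')$ by reversing the order and changing the signs of the labels. The next lemma lets us handle itineraries like normal forms in a free product.

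\begin{lem}\label{chain}
If $p_0,\dots,p_l$ is a chain, then $I(p_0,p_l)$ is the concatenation
$$
I(p_0,p_1),\ p_1,\ I(p_1,p_2),\ p_2,\ \dots,\ p_{l-1},\ I(p_{l-1},p_l),
$$
where $p_i$ has label $\angle_{p_i}(p_{i-1},p_{i+1})$ and all other entries keep their labels.
\end{lem}

\begin{proof}
For $l=1$ there is nothing to prove. Let $l=2$, and fix a geodesic $\gamma$ from $p_0$ to $p_2$. By (A3), it contains $p_1$ and all entries of the three itineraries. Let $v$ be a cone vertex of $\gamma$ strictly between $p_0$ and $p_1$. Any geodesic from $v$ to $p_2$, preceded by the part of $\gamma$ up to $v$, is a geodesic from $p_0$ to $p_2$, and so it passes through $p_1$. By (A4), $\angle_v(p_0,p_2)=\angle_v(p_0,p_1)$. Vertices between $p_1$ and $p_2$ are treated symmetrically.

Let $l>2$. By induction $p_{l-2}$ is an entry of $I(p_0,p_{l-1})$. Thus $p_0\neq p_{l-1}$, and (A3) and (A4) give $\angle_{p_{l-1}}(p_0,p_l)=\angle_{p_{l-1}}(p_{l-2},p_l)$. Now apply the case $l=2$ to the chain $p_0,p_{l-1},p_l$.
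\end{proof}

\section{A quasi-morphism that isolates a conjugacy class}\label{sec:qm}

Define $\varphi:\Z\to2\Z$ as follows: $\varphi(k)=0$ if $|k|\leqslant3\theta$, and otherwise $\varphi(k)$ is $k$ rounded towards zero to an even integer. Then $\varphi(-k)=-\varphi(k)$ and $|\varphi(k)-k|\leqslant3\theta$. For vertices $p,p'$ put
$$
f(p,p')=\sum_{v\in I(p,p')}\varphi\bigl(\angle_v(p,p')\bigr)\in 2\Z .
$$
This function is $H$-invariant and antisymmetric. Set $D=27\theta$.

\begin{lem}\label{defect}
For $p_1,p_2,p_3\in H$ we have $|f(p_1,p_2)+f(p_2,p_3)+f(p_3,p_1)|\leqslant D$.
\end{lem}

\begin{proof}
At each cone vertex $v$ the three angles add up to zero, so $v$ contributes at most $9\theta$ in absolute value. We show that at most three vertices make a nonzero contribution.

Let $v$ be such a vertex. Since $\varphi$ is odd, none of the three angles at $v$ is zero. One of them exceeds $3\theta$ in absolute value, so at least two are large. Thus $v$ is a common entry of $I(p_i,p_j)$ and $I(p_i,p_k)$, where $\{i,j,k\}=\{1,2,3\}$. Suppose that these lists had a later common entry $v'$. Lemma~\ref{chain}, applied to the chains $p_i,v',p_j$ and $p_i,v',p_k$, would give
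$$
\angle_v(p_i,p_j)=\angle_v(p_i,v')=\angle_v(p_i,p_k),
$$
and hence $\angle_v(p_j,p_k)=0$. So $v$ is the last common entry, and it is determined by~$i$.
\end{proof}

Thus $g\mapsto f(1,g)$ is a quasi-morphism of defect at most $D$. Its homogenization $q(g)=\lim_{n\to\infty}f(1,g^n)/n$ has the usual elementary properties (see~\cite[Section 2.2]{Calegari}). It is constant on conjugacy classes, $q(g^n)=nq(g)$ for $n\in\Z$, and $|q(g)-f(1,g)|\leqslant D$. In particular,
\begin{equation}\label{qdefect}
|q(gh)-q(g)-q(h)|\leqslant4D\qquad(g,h\in H).
\end{equation}
For $k>\theta$ the path $1,A,a^k$ is a chain, so $f(1,a^k)=\varphi(k)$. Hence $q(a)=1$.

\begin{lem}\label{parity}
If $g\in H$ is not conjugate into $A$, then $|q(g)|\leqslant D$ or $q(g)\in2\Z$.
\end{lem}

\begin{proof}
Choose $g$ in its conjugacy class so that $\ell=d(1,g)$ is minimal. If $f(1,g)=0$, then $|q(g)|\leqslant D$. Otherwise there is a cone vertex $v$ with $|\angle_v(1,g)|>3\theta$. By (A3), both $d(1,v)$ and $d(v,g)$ are less than $\ell$.

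Since $g$ is not conjugate into $A$, we have $gv\neq v$. If $u\in H$ is the neighbour of $v$ on a geodesic from $v$ to $gv$, then
$$
\ell\leqslant d(u,gu)\leqslant d(u,gv)+1=d(v,gv).
$$
A geodesic from $g$ to $gv$ has length $d(1,v)<\ell$, so it misses $v$. A geodesic from $g^{-1}v$ to $1$ has length $d(v,g)<\ell$, so it misses $v$ too. Therefore $|\angle_v(g,gv)|\leqslant\theta$ and $|\angle_v(g^{-1}v,1)|\leqslant\theta$.

By (A1), the angles $\angle_v(1,gv)$, $\angle_v(g^{-1}v,gv)$ and $\angle_v(g^{-1}v,g)$ are large. This means that
$$
1,\ v,\ gv,\ \dots,\ g^{n-1}v,\ g^n
$$
is a chain for every $n\geqslant2$. By Lemma~\ref{chain}, for such $n$,
$$
f(1,g^{n+1})-f(1,g^n)=f(v,gv)+\varphi\bigl(\angle_v(g^{-1}v,gv)\bigr).
$$
The right side is an even integer independent of $n$, so it equals $q(g)$.
\end{proof}

Fix an {\it odd} integer $M>D+1$. Put $c=a^M$, and let $\C$ be the conjugacy class of $c$ in $H$.

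\begin{cor}\label{isolate}
Let $n\geqslant3D$ and $e,e'\in\C$. If $y,y'\in H$ are conjugate to each other and $y^n(y')^{2n}=e^n(e')^{2n}$, then $y\in\C$.
\end{cor}

\begin{proof}
By \eqref{qdefect}, $|3nq(y)-3nM|\leqslant8D$, so $|q(y)-M|<1$. Hence $q(y)>D$ and $q(y)\notin2\Z$. By Lemma~\ref{parity}, $y$ is conjugate to some $a^k$, and $k=q(y)$ must equal~$M$.
\end{proof}

\section{Products of two rotations}\label{sec:rot}

For a cone vertex $v=gA$ define the {\it rotation} $\rho_v=gcg^{-1}$. By (A2), nontrivial powers of $\rho_v$ fix only $v$, and $\angle_v(p,\rho_v^kp)=kM$ for $p\neq v$. The map $v\mapsto\rho_v$ is a bijection from the set of cone vertices onto $\C$, and $g\rho_vg^{-1}=\rho_{gv}$ for all $g\in H$.

For $n\geqslant1$ and cone vertices $u_0,u_1$ put
$$
g_n(u_0,u_1)=\rho_{u_1}^{\,n}\rho_{u_0}^{\,2n},\qquad N=nM .
$$
Suppose that $u_0\neq u_1$, and write $g=g_n(u_0,u_1)$. Extend $u_0,u_1$ to a sequence $(u_i)_{i\in\Z}$ by the rule $u_{i+2}=gu_i$. Then $u_2=\rho_{u_1}^nu_0$ and $u_{-1}=\rho_{u_0}^{-2n}u_1$. It follows that each pair $(u_i,u_{i+1})$ is a translate of $(u_0,u_1)$ or of $(u_1,u_0)$, and that
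\begin{equation}\label{axis}
\angle_{u_i}(u_{i-1},u_{i+1})=\begin{cases}N&\text{if $i$ is odd,}\\ 2N&\text{if $i$ is even.}\end{cases}
\end{equation}

For the next two lemmas fix three distinct cone vertices $w,v_0,v_1$. Since itineraries are finite, there is $B\geqslant\theta$ such that $|\angle_v(p,p')|\leqslant B$ for all $p,p'\in\{w,v_0,v_1\}$ and all cone vertices $v\neq p,p'$. Take any $n$ with $N>2B$. Put $h=g_n(v_0,v_1)$, and define $v_i$ by $v_{i+2}=hv_i$.

Call a label, or the entry that carries it, {\it big} if the absolute value of the label exceeds $B$. The itineraries $I(w,v_0)$, $I(w,v_1)$ and $I(v_i,v_{i+1})$ have no big entries.

\begin{lem}\label{two}
We have $h^2w\neq w$. If $u_0,u_1$ are cone vertices and $g=g_n(u_0,u_1)$ satisfies $g^2w=h^2w$, then $(u_0,u_1)=(h^\alpha v_0,h^\alpha v_1)$ for some $\alpha\in\Z$.
\end{lem}

\begin{proof}
Consider the sequence $w,v_1,v_2,v_3,v_4,h^2w$. Its angles at $v_1,\dots,v_4$ are
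$$
\angle_{v_1}(w,v_0)+N,\qquad 2N,\qquad N,\qquad 2N+\angle_{v_0}(v_1,w),
$$
so it is a chain. Its last pair is a translate of $(v_0,w)$. By Lemma~\ref{chain}, the big entries of $I(w,h^2w)$ are exactly $v_1,v_2,v_3,v_4$, in this order, and their labels are within $B$ of $N,2N,N,2N$. In particular, $h^2w\neq w$.

If $u_0=u_1$, then $g^2=\rho_{u_0}^{6n}$. As $g^2w\neq w$, the itinerary $I(w,g^2w)$ would contain the label $6N$, which is impossible. So $u_0\neq u_1$, and the sequence $(u_i)$ is defined.

Choose $j$ with $d(w,u_j)$ minimal. A geodesic from $w$ to $u_j$ misses $u_{j+1}$ and $u_{j-1}$. Its translate by $g^2$, which runs from $g^2w$ to $u_{j+4}$, therefore misses $u_{j+3}$. By (A3),
$$
|\angle_{u_{j+1}}(w,u_j)|\leqslant\theta,\qquad|\angle_{u_{j+3}}(u_{j+4},g^2w)|\leqslant\theta .
$$
Hence $w,u_{j+1},u_{j+2},u_{j+3},g^2w$ is a chain whose angles are within $\theta$ of the values in \eqref{axis}. So $u_{j+1},u_{j+2},u_{j+3}$ are big entries of $I(w,g^2w)=I(w,h^2w)$, in this order.

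Since $N>2B$, no label is within $B$ of both $N$ and $2N$. Each of these three vertices $u_i$ is thus equal to some $v_k$ with $1\leqslant k\leqslant4$ and $k\equiv i\pmod2$. So they are $v_1,v_2,v_3$ or $v_2,v_3,v_4$. In both cases $(u_{2i},u_{2i+1})=(v_2,v_3)$ for some $i$. Then
$$
g=g^igg^{-i}=g_n(u_{2i},u_{2i+1})=g_n(v_2,v_3)=h,
$$
and $(u_0,u_1)=(h^{1-i}v_0,h^{1-i}v_1)$.
\end{proof}

For a suitable $w$ the ambiguity $h^\alpha$ disappears, and the two vertices $w$ and $h^2w$ determine three.

\begin{lem}\label{three}
Suppose that $w=\rho_zv_0$ for a cone vertex $z$. If cone vertices $z',u_0,u_1$ satisfy
$$
\rho_{z'}u_0=w\qquad\text{and}\qquad g_n(u_0,u_1)^2w=h^2w,
$$
then $(z',u_0,u_1)=(z,v_0,v_1)$.
\end{lem}

\begin{proof}
For a cone vertex $v$ and a vertex $p\neq v$, the sequence $p,v,\rho_vp$ is a chain, and $I(v,\rho_vp)$ is a translate of $I(v,p)$. By Lemma~\ref{chain}:
\begin{enumerate}
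\item[$(*)$] the middle entry of $I(p,\rho_vp)$ is $v$, its label is $M$, and the remaining labels occur in opposite pairs.
\end{enumerate}
Since $w\neq v_0$, we have $z\neq v_0$, and $M=\angle_z(v_0,w)\leqslant B$. So, by $(*)$, the big labels of $I(w,u_0)$ occur in opposite pairs. (If $z'=u_0$, this itinerary is empty.)

By Lemma~\ref{two}, $(u_0,u_1)=(v_{2\alpha},v_{2\alpha+1})$ for some $\alpha$. If $\alpha>0$, the chain $w,v_1,v_2,\dots,v_{2\alpha}$ shows that $I(w,u_0)$ has big labels and that all of them are positive. If $\alpha<0$, the chain $w,v_0,v_{-1},\dots,v_{2\alpha}$, whose angle at $v_0$ is $\angle_{v_0}(w,v_1)-2N$, shows that it has big labels and that all of them are negative. Both cases are impossible, so $(u_0,u_1)=(v_0,v_1)$.

Now $\rho_{z'}v_0=w\neq v_0$, and by $(*)$ both $z'$ and $z$ are the middle entry of $I(v_0,w)$.
\end{proof}

\section{Test words}\label{sec:test}

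In this section $e=(e_1,\dots,e_k)\in\C^k$, where $k\geqslant2$ and $e_1\neq e_2$. Words are elements of the free group $F(y_1,\dots,y_k)$. A word that is conjugate to one of the $y_i$ maps $\C^k$ into $\C$.

\begin{lem}\label{pair}
There are words $P,Q$, each conjugate to one of the $y_i$, such that $P(e)\neq Q(e)$ and $e$ is the only tuple $y\in\C^k$ with $P(y)=P(e)$ and $Q(y)=Q(e)$.
\end{lem}

\begin{proof}
For $k=2$ take $P=y_1$ and $Q=y_2$. Let $k>2$, and let $P,Q$ be words that work for $(e_1,\dots,e_{k-1})$. Write $P(e)=\rho_{v_0}$, $Q(e)=\rho_{v_1}$ and $e_k=\rho_z$.

The rotation $\rho_z$ does not preserve $\{v_0,v_1\}$, because its square fixes only one vertex. After interchanging $P$ and $Q$ if necessary, we have $w:=\rho_zv_0\notin\{v_0,v_1\}$. Choose $n$ and $h$ for $w,v_0,v_1$ as in Section~\ref{sec:rot}, and put
$$
P'=y_kPy_k^{-1},\qquad Q'=(Q^nP^{2n})^2\,P'\,(Q^nP^{2n})^{-2}.
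$$
Then $P'(e)=\rho_w$ and $Q'(e)=\rho_{h^2w}$. These elements differ by Lemma~\ref{two}.

For $y\in\C^k$ write $P(y)=\rho_{u_0}$, $Q(y)=\rho_{u_1}$ and $y_k=\rho_{z'}$. The equalities $P'(y)=P'(e)$ and $Q'(y)=Q'(e)$ are exactly the hypotheses of Lemma~\ref{three}. So they imply $y_k=e_k$, $P(y)=P(e)$ and $Q(y)=Q(e)$, and then $y=e$ by induction.
\end{proof}

\begin{prop}\label{test}
There is a word $W$ with the following property. Put $U=W(e)$. If $y_1,\dots,y_k\in H$ are pairwise conjugate and $W(y)=U$, then there is $\alpha\in\Z$ such that $y_i=U^\alpha e_iU^{-\alpha}$ for all $i$.
\end{prop}

\begin{proof}
Take $P,Q$ from Lemma~\ref{pair}, and write $P(e)=\rho_{v_0}$, $Q(e)=\rho_{v_1}$. Let $w$ be a third cone vertex, for example $\rho_{v_0}v_1$. Choose $n\geqslant3D$ so large that Lemma~\ref{two} applies to $w,v_0,v_1$, and put
$$
W=Q^nP^{2n}.
$$
Thus $U=g_n(v_0,v_1)$.

Let $y$ be as in the statement. The elements $P(y)$ and $Q(y)$ are conjugate to $y_1$, so $y\in\C^k$ by Corollary~\ref{isolate}. Write $P(y)=\rho_{u_0}$ and $Q(y)=\rho_{u_1}$. Then $g_n(u_0,u_1)=U$, and Lemma~\ref{two} gives $(u_0,u_1)=(U^\alpha v_0,U^\alpha v_1)$ for some $\alpha$. So $P$ and $Q$ take the same values on $U^{-\alpha}yU^\alpha$ as on $e$. By Lemma~\ref{pair}, these two tuples coincide.
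\end{proof}

\section{Verbal closedness}\label{sec:closed}

\begin{proof}[Proof of Theorem~\ref{algclosed}]
Consider a finite system of equations over $H$ that is solvable in $G$. Replace each constant $h$ by a new variable $x_h$ and add the equation $x_h=h$. The system then has the form
\begin{equation}\label{system}
r_j(x)=h_j\qquad(j=1,\dots,m),
\end{equation}
where $x$ is a tuple of variables, the words $r_j$ contain no constants, and $h_j\in H$.

Keep the notation of the previous sections. Choose $b\in H\setminus A$ and put $c'=bcb^{-1}$. Then $c=\rho_A$ and $c'=\rho_{bA}$ are distinct. An element of $H$ that commutes with both fixes the cone vertices $A$ and $bA$, and so it is trivial by (A2).

Introduce two more variables $s,t$, abbreviate $t'=sts^{-1}$, and form the $(2m+2)$-tuples
\begin{align*}
e&=\bigl(c,\ c',\ h_jch_j^{-1},\ h_jc'h_j^{-1}\ ;\ j=1,\dots,m\bigr),\\
Y(x,s,t)&=\bigl(t,\ t',\ r_j(x)\,t\,r_j(x)^{-1},\ r_j(x)\,t'\,r_j(x)^{-1}\ ;\ j=1,\dots,m\bigr).
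\end{align*}
Let $W$ be the word given by Proposition~\ref{test} for $e$. The equation
$$
W\bigl(Y(x,s,t)\bigr)=W(e)
$$
has no constants on the left. It is solved in $G$ by any solution of \eqref{system} together with $s=b$ and $t=c$. By verbal closedness it has a solution $(x,s,t)$ in $H$.

All components of $Y(x,s,t)$ are conjugate to $t$ in $H$, so Proposition~\ref{test} applies. After conjugating $x$, $s$ and $t$ by one element of $H$, we have $Y(x,s,t)=e$. Then $t=c$ and $t'=c'$, and each $h_j^{-1}r_j(x)$ commutes with $c$ and $c'$. Hence $r_j(x)=h_j$ for all $j$, and \eqref{system} is solved in $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Retracts are verbally closed. Conversely, let $H$ be verbally closed in $G$. By Theorem~\ref{algclosed} it is algebraically closed, and we finish as in \cite[Proposition 2.2]{MR}.

(1) Let $G=\langle g_1,\dots,g_l\mid R_1,\dots,R_m\rangle$, and write finitely many generators $h_i$ of $H$ as words $r_i(g_1,\dots,g_l)$. The finite system $R_j(x)=1$, $r_i(x)=h_i$ is solvable in $G$, and hence in $H$. A solution in $H$ defines a homomorphism $G\to H$ that fixes every $h_i$.

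(2) Let $G=\langle H,g_1,\dots,g_l\rangle$, and let $S$ be the system of all equations over $H$ satisfied by $(g_1,\dots,g_l)$. Some finite subsystem has the same solutions in $H$ as $S$. This subsystem is solvable in $G$, and hence in $H$. So $S$ has a solution $(b_1,\dots,b_l)$ in $H$, and the identity of $H$ extends to a homomorphism $G\to H$ with $g_i\mapsto b_i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{hyp}]
Hyperbolic groups are equationally noetherian \cite{Sela,RW}, and subgroups inherit this property. The action of $H$ on a locally finite Cayley graph of $G$ is acylindrical. If $H$ is not virtually cyclic, it is therefore acylindrically hyperbolic, and Theorem~\ref{main}(2) applies.

As in~\cite{Bog1}, the virtually cyclic case is covered by earlier work. By~\cite{KMM}, a virtually free group whose only finite normal subgroup is trivial is a retract of each finitely generated group in which it is verbally closed.
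\end{proof}

\end{document}
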